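# Bosonic Josephson junctions in a quasi-periodic lattice: coherent oscillations and self-trapping beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate in a symmetric bichromatic lattice with the golden ratio of periods is considered on the whole axis, without rational approximations. We prove that the lattice contains infinitely many bosonic Josephson junctions, provided that it has a localized ground state when the minima of its sublattices are aligned. We also prove this condition for sufficiently deep lattices. The junctions are mirror pairs of sites at Fibonacci separations. Each carries an almost invariant two-mode manifold of the Gross-Pitaevskii equation. Near it, for either sign of the scattering length, coherent oscillations and self-trapping persist longer than any power of the inverse tunnel splitting. No spectral gap is assumed: the dangerous resonances are excluded by the arithmetic of the golden ratio.

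## I. Introduction

Two weakly linked Bose-Einstein condensates form a bosonic Josephson junction (BJJ). Its coherent oscillations and self-trapping were predicted with a two-mode model [1] and observed in a double-well trap [2]. For such traps the reduction of the Gross-Pitaevskii equation (GPE) to two modes has been justified rigorously [3,4]. In particular, Bambusi and Sacchetti [3] constructed, in the semiclassical limit, a manifold that is almost invariant for exponentially long times. Their proof uses the gap separating the lowest levels from all others.

Prates, Zezyulin and Konotop [5] proposed a BJJ without a trap, built from even and odd localized modes of a symmetric quasi-periodic lattice. Their evidence consisted of few-mode models and simulations with periodic approximants. The simulations also showed the two-mode description breaking down, through switching, beatings and eventual dispersion. Later work has addressed dimers, breathers and stationary states in such lattices [6–8]. Rigorous results on long-time nonlinear localization exist for discrete quasi-periodic equations with small hopping, after some parameter values are excluded [9–11].

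To our knowledge, it has remained open whether the BJJ of Ref. [5] exists in the incommensurate continuous GPE. The difficulty is that the linear spectrum has no isolated points. Infinitely many states lie within one Josephson frequency of a given pair of modes. Others lie below it, so conservation of energy does not protect the pair.

Here we prove that such junctions exist, for a fixed lattice and with no parameters excluded beyond a localization condition. The normal-form strategy comes from Ref. [3]. Our time scale is shorter than the one obtained there, but the gap is no longer needed. It is replaced by a Hardy inequality derived in momentum space and by an exact nonresonance property of $\mathbb Z[\varphi]$.

The model and the result are stated in Sec. II. The linear modes are constructed in Sec. III, and the nonlinear dynamics is treated in Sec. IV. The localization condition is proved for deep lattices in Sec. V. The limitations are discussed in the Conclusion.

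## II. The model and the main result

As in Ref. [5], consider

$$
i\Psi_t=H\Psi+g|\Psi|^2\Psi,\qquad H=-\tfrac12\partial_x^2+v_1\cos 2x+v_2\cos 2\varphi x, \tag{1}
$$

on $\mathbb R$, with $g=\pm1$, $v_{1,2}>0$ and $\varphi=(1+\sqrt5)/2$. The norm $\mathcal N=\|\Psi\|^2$ is conserved. Throughout, $\|\cdot\|$ is the $L^2$ norm, $\langle f_1,f_2\rangle=\int\bar f_1f_2$, and $\langle x\rangle=(1+x^2)^{1/2}$.

The minima $x_n=\pi(n+\frac12)$ of the first sublattice will be called sites. With the origin moved to $x_n$, the operator $H$ becomes $H_{\theta_n}$, where

$$
H_\theta=-\tfrac12\partial_x^2-v_1\cos2x-v_2\cos(2\varphi x+\theta),\qquad \theta_n=\pi[(2n+1)\varphi-p_n]. \tag{2}
$$

The odd integer $p_n$ is chosen so that the mismatch $\theta_n$ lies in $(-\pi,\pi)$. Since $\varphi$ is badly approximable,

$$
|\theta_n|\ge c/\langle x_n\rangle,\qquad \operatorname{dist}(\theta_n-\theta_{n'},2\pi\mathbb Z)\ge c/|n-n'|\quad(n\ne n'). \tag{3}
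$$

The aligned lattice $H_0$ has sites $x_n=\pi n$ and mismatches $2\pi\varphi n$ mod $2\pi$. These also obey (3), except that $\theta_0=0$. All $H_\theta$ have the same spectral bottom $E_0$. Our only assumption is the following.

**(L)** *$E_0$ is an eigenvalue of $H_0$, with a normalized eigenfunction $\psi(x)=O(|x|^{-8})$.*

**Proposition.** *There is an absolute constant $C_*$ such that (L) holds whenever $\min(v_1,v_2)^2\ge C_*(v_1+v_2)$.*

Let $F_j$ be the Fibonacci numbers with $j\equiv1\pmod 3$, so that $F_j$ and $F_{j+1}$ are odd. Put

$$
\ell=\pi F_j=\pi,\ 3\pi,\ 13\pi,\ 55\pi,\dots,\qquad \vartheta=\pi\varphi^{-j}.
$$

Because $|F_j\varphi-F_{j+1}|=\varphi^{-j}$, the sites $\pm\ell/2$ have mismatches of modulus $\vartheta\asymp1/\ell$. Below, $\ell$ is large and the positive constants $c,C$ do not depend on it.

The theorem supplies modes $u_{1,2}$, a chemical potential $\mu$ and a splitting $\Delta$. In terms of these we set

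$$
\Psi=\sqrt{\mathcal N}e^{-i\mu t}\Phi,\qquad \tau=t\Delta,\qquad \chi=\int u_1^4,\qquad \Lambda=g\mathcal N\chi/\Delta .
$$

The two-mode Hamiltonian of Refs. [1,5] is

$$
h_J(a)=-\operatorname{Re}(\bar a_1a_2)+\tfrac{\Lambda}{2}\left(|a_1|^4+|a_2|^4\right). \tag{4}
$$

**Theorem.** *Assume (L).*

*(a) For every sufficiently large $\ell$ in the sequence there are real orthonormal functions $u_1(x)=u_2(-x)$ and numbers $\mu,\Delta$ such that*

$$
\|u_{1,2}-\psi(x\pm\ell/2)\|_{H^1}\to0\quad(\ell\to\infty),\qquad e^{-C\ell}\le\Delta\le e^{-c\ell},
$$

$$
\|(H-\mu\pm\Delta/2)(u_1\pm u_2)\|\le e^{-c\ell\ln\ell}.
$$

*(b) Fix $\Lambda_0>0$ and an integer $m\ge1$. Let $\ell\ge\ell_0(m,\Lambda_0)$ and $|\Lambda|\le\Lambda_0$. There are a phase-invariant polynomial $h=h_J+O(e^{-c\ell})$ and a map $\Sigma$ from the unit ball of $\mathbb C^2$ to $H^1$, with*

$$
\|\Sigma(a)\|=|a|,\qquad\|\Sigma(a)-a_1u_1-a_2u_2\|_{H^1}\le\Delta\ell^C,
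$$

*that have the following property. Suppose that $\|\Phi(0)\|=|a^0|=1$ and*

$$
\|\Phi(0)-\Sigma(a^0)\|_{H^1}\le\delta,\qquad \Delta^{5m}\le\delta\le\Delta^{1/2}.
$$

*Then there is a curve $a(\tau)$, with $|a(0)-a^0|\le C\delta$, such that for all $|\tau|\le\delta^{-1/5}$*

$$
\|\Phi(\tau)-\Sigma(a(\tau))\|\le C\delta,\qquad \left|i\frac{da}{d\tau}-\frac{\partial h}{\partial\bar a}\right|\le\delta,\qquad |h(a(\tau))-h(a^0)|\le C\delta. \tag{5}
$$

*The constants in (b) may depend on $m$ and $\Lambda_0$.*

A Josephson period is of order one in $\tau$. Taking $\delta=\Delta^{5m}$, the junction therefore survives for a number of periods of order $\Delta^{-m}$, with $m$ arbitrary. For the plain superpositions $a_1u_1+a_2u_2$, the type of initial data used in Ref. [5], one can take $\delta=\Delta^{5/6}$. The bound is then $\Delta^{-1/6}$ periods, which is still exponentially large in $\ell$.

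## III. Linear modes

### A. Localization and a Hardy inequality

The ground state $\psi$ is simple, even, and can be taken positive. Its Fourier transform satisfies

$$
\left(\tfrac{k^2}{2}-E_0\right)\hat\psi(k)=\tfrac{v_1}{2}\sum_\pm\hat\psi(k\pm2)+\tfrac{v_2}{2}\sum_\pm\hat\psi(k\pm2\varphi). \tag{6}
$$

Replacing $\hat f$ by $|\hat f|$ does not increase the quadratic form of $H_0$. By simplicity, $\hat\psi\ge0$. By (6), one zero of $\hat\psi$ would produce a dense set of zeros, so the continuous function $\hat\psi$ is strictly positive. The eigenvalue equation also gives $\psi',\psi''=O(\langle x\rangle^{-8})$, and hence $\hat\psi=O(\langle k\rangle^{-2})$.

Let $q(f)$ be the quadratic form of $H-E_0$ or of $H_0-E_0$. Let $\psi_n=\psi(x-x_n)$, where $x_n$ are the corresponding sites.

**Lemma 1.** *Every $f\in H^1$ can be written as $f=\sum_nc_n\psi_n+r$, with*

$$
\sum_n\theta_n^2|c_n|^2+\|r\|_{H^1}^2\le Cq(f). \tag{7}
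$$

*Proof.* Translate so that $x_0=0$ and the operator is $H_\theta$. Substituting $\hat f=\hat\psi\eta$ and using (6), we obtain

$$
\begin{aligned}
4\pi q(f)={}&v_1\int\hat\psi(k)\hat\psi(k+2)\,|\eta(k+2)-\eta(k)|^2dk\\
&+v_2\int\hat\psi(k)\hat\psi(k+2\varphi)\,|\eta(k+2\varphi)-e^{i\theta}\eta(k)|^2dk .
\end{aligned}\tag{8}
$$

This is the ground-state representation for nonlocal operators (see, e.g., Ref. [12]), applied in momentum space.

Let $\eta_0=\sum c_ne^{-i\pi nk}$ be the 2-periodic function equal to $\eta$ on $[-1,1)$, and put $f_0=\sum c_n\psi_n$. On any fixed interval, the first term of (8) bounds $\int|\eta-\eta_0|^2$ by $Cq(f)$. The second term, restricted to $|k|\le1$, then gives

$$
2\sum_n|1-e^{i\theta_n}|^2|c_n|^2=\int_{-1}^1|\eta_0(k+2\varphi)-e^{i\theta}\eta_0(k)|^2dk\le Cq(f).
$$

Applying (8) to $f_0$ gives $q(f_0)\le C\sum\theta_n^2|c_n|^2$. Thus $r=f-f_0$ satisfies $q(r)\le Cq(f)$. Since the potential is bounded, for a sufficiently large fixed $k_0$

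$$
\|r\|_{H^1}^2\le Cq(r)+C\int_{|k|\le k_0}|\hat r|^2dk .
$$

The last integral is at most $Cq(f)$, because $\hat r=\hat\psi(\eta-\eta_0)$. ∎

Define

$$
W(x)=1+\sum_{\theta_n\ne0}\langle x-x_n\rangle^{-8}\theta_n^{-2}.
$$

By (3), $W\le C\langle x\rangle^2$.

**Lemma 2.** *There is $c_0>0$ such that*

$$
q(f)\ge c_0\int|f|^2/W, \tag{9}
$$

*where for $H_0$ we require $f(0)=0$. For every interval $I\subset[-L,L]$ with $|I|\ge\sqrt L\ge1$,*

$$
\int_IW^{-1/2}dx\ge c|I|. \tag{10}
$$

*Proof.* The Cauchy-Schwarz inequality gives

$$
\Big|\sum_{\theta_n\ne0}c_n\psi_n\Big|^2\le CW\sum_n\theta_n^2|c_n|^2\psi_n .
$$

Divide by $W$, integrate and use (7). For $H_0$ the coefficient of $\psi_0$ remains. The condition $f(0)=0$ bounds its modulus by $C|r(0)|+C\sum_{n\ne0}|c_n|\psi(x_n)\le Cq(f)^{1/2}$. This proves (9).

The mismatches of $J$ consecutive sites are $c/J$ apart. Their sum $\sum|\theta_n|^{-1/2}$, with $\theta_n=0$ omitted, is therefore at most $CJ+C\max\langle x_n\rangle^{1/2}$. Insert this into

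$$
W^{1/4}\le1+\sum_{\theta_n\ne0}\langle x-x_n\rangle^{-2}|\theta_n|^{-1/2},
$$

grouping the sites into blocks of length $|I|$. We get $\int_IW^{1/4}\le C(|I|+\sqrt L)\le C|I|$, and Jensen's inequality gives (10). ∎

We shall use Agmon's identity [13]. For $K=-\frac12\partial_x^2$ plus a bounded real potential, and a bounded real Lipschitz function $\beta$, it reads

$$
\operatorname{Re}\langle e^{2\beta}f,(K-E)f\rangle=\operatorname{Re}\langle e^\beta f,(K-E)e^\beta f\rangle-\tfrac12\|\beta'e^\beta f\|^2. \tag{11}
$$

Let $\xi\in H^1$ solve $(H_0-E_0+\epsilon)\xi=F$ for $x\neq0$, with $\xi(0)=0$ and $\epsilon\ge0$. For $\beta'^2\le c_0/W$, Eqs. (9) and (11) give

$$
\|e^\beta W^{-1/2}\xi\|\le C\|e^\beta W^{1/2}F\|.
$$

Take for $\beta$ truncations of a small multiple of $|\int_0^xW^{-1/2}|$, which grows linearly by (10). Then exponential decay of $F$ implies exponential decay of $\xi$, uniformly in $\epsilon$. This has two consequences.

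First, $\psi$ decays exponentially. To see this, subtract from it a smooth compactly supported function with the same value at $0$.

Second, if $F$ decays exponentially and $\langle\psi,F\rangle=0$, then $(H_0-E_0)\xi=F$ has an exponentially decaying solution with $\xi(0)=0$. Indeed, solve on both half-lines and let $\epsilon\to0$. Pairing the result with $\psi$ shows that $\xi'$ has no jump at $0$.

### B. Low-lying levels

By the last observation we can solve

$$
\begin{aligned}
(H_0-E_0)\xi_1&=-v_2\sin(2\varphi x)\psi,\\
(H_0-E_0)\xi_2&=\kappa\psi-\tfrac{v_2}{2}\cos(2\varphi x)\psi-v_2\sin(2\varphi x)\xi_1,
\end{aligned}
$$

where $\kappa$ is fixed by orthogonality to $\psi$. The function $\xi_1$ is odd and $\xi_2$ is even. Let $f_n$ be $\psi+\theta_n\xi_1+\theta_n^2\xi_2$, normalized and centered at $x_n$. Expanding (2) in $\theta$ gives

$$
\|(H-\lambda_n)f_n\|\le C|\theta_n|^3,\qquad\lambda_n=E_0+\kappa\theta_n^2. \tag{12}
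$$

At $x_n=\ell/2$, Eq. (9) gives $q(f_n)\ge c\ell^{-2}$. Letting $\ell\to\infty$, we conclude that $\kappa>0$.

Call a site of $H$ *low* if $|\theta_n|\le C_1\vartheta$, where $C_1$ is a large fixed constant. By (3), low sites are at distance at least $c\ell$ from each other and from the origin. Choose $R\in[\ell\ln\ell,2\ell\ln\ell]$ at distance at least $c\ell$ from all of them, and set

$$
\tilde H=H+b,\qquad b=\mathbf 1_{\{|x|>R\}} .
$$

The barrier $b$ is only a device for constructing coordinates. It will be removed in Sec. IV. Let $S$ be the set of the $O(\ln\ell)$ low sites in $[-R,R]$.

**Lemma 3.** *Below $E_0+4\kappa\vartheta^2$, the spectrum of $\tilde H$ is given, with multiplicities and up to errors $O(\vartheta^3\ln\ell)$, by the numbers $\lambda_n$, $n\in S$. Each mirror pair of sites gives one even and one odd level.*

*Proof.* The $f_n$, $n\in S$, are orthonormal up to $O(e^{-c\ell})$, and $\|bf_n\|\le e^{-c\ell}$. Let $\Pi$ project on the orthogonal complement of their span. By (12), $\tilde H$ differs by $O(\vartheta^3\ln\ell)$ in norm from $\operatorname{diag}(\lambda_n)\oplus\Pi\tilde H\Pi$. This decomposition respects reflection. It remains to prove that $\Pi\tilde H\Pi\ge E_0+5\kappa\vartheta^2$ on the range of $\Pi$.

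Suppose that $f=\Pi f$, $\|f\|=1$ and $q(f)+\|bf\|^2\le5\kappa\vartheta^2$. By (7),

$$
\Big\|f-\sum_{\rm low}c_n\psi_n\Big\|\le C/C_1+o(1)\le\tfrac14
$$

if $C_1$ is large. The low $\psi_n$ are almost orthonormal, so $\sum_{\rm low}|c_n|^2\le2$.

For $n\in S$ we have $\langle\psi_n,f\rangle=O(\vartheta)$. The other low sites contribute at most $C\|bf\|^2+o(1)$ to $\sum|\langle\psi_n,f\rangle|^2$. The whole sum over low sites is therefore $o(1)$. Thus $\langle f,f\rangle\le\frac14+o(1)$, a contradiction. ∎

The following arithmetic fact takes the place of a spectral gap.

**Lemma 4.** *Let $\alpha_n=\theta_n/\vartheta$. For $n,n'\in S$, either both sites belong to $\{\pm\ell/2\}$, or*

$$
|\alpha_n^2+\alpha_{n'}^2-2|\ge c/\ln^2\ell .
$$

*Proof.* The number $\alpha_n=\varphi^j[(2n+1)\varphi-p_n]$ is a nonzero element of $\mathbb Z[\varphi]$. Denote by a star the conjugation $\varphi\mapsto-1/\varphi$. Then $|\alpha_n^*|\le C|x_n|/\ell\le C\ln\ell$.

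Put $\nu=\alpha_n^2+\alpha_{n'}^2-2$. If $\nu\neq0$, then $\nu\nu^*$ is a nonzero integer. Hence $|\nu|\ge1/|\nu^*|\ge c/\ln^2\ell$.

If $\nu=0$, then $\nu+\nu^*=0$, that is,

$$
(\alpha_n^2+\alpha_n^{*2})+(\alpha_{n'}^2+\alpha_{n'}^{*2})=4 .
$$

Each bracket is at least $2|\alpha\alpha^*|\ge2$, and equals 2 only for $\alpha=\pm1$. Since $\varphi$ is irrational, $\alpha_n=\pm1$ forces $2n+1=\pm F_j$. ∎

Lemma 3, and Lemma 4 with $n=n'$, show that the sites $\pm\ell/2$ give one even and one odd level of $\tilde H$. These levels, $\mu_e$ and $\mu_o$, lie at distance at least $c\vartheta^2/\ln^2\ell$ from the rest of the spectrum of $\tilde H$. Their normalized eigenfunctions satisfy, in $H^1$,

$$
\psi_{e,o}=\frac{\psi(x+\ell/2)\pm\psi(x-\ell/2)}{\sqrt2}+O(\vartheta\ln^3\ell).
$$

Define

$$
u_{1,2}=\frac{\psi_e\pm\psi_o}{\sqrt2},\qquad\mu=\frac{\mu_e+\mu_o}{2},\qquad\Delta=\mu_o-\mu_e .
$$

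The two levels have the same index in their parity classes, so $\Delta>0$ by Sturm's theorem.

Let $P$ project on the span of $u_{1,2}$, let $Q=1-P$, and let $A$ be the restriction of $\tilde H-\mu$ to the range of $Q$. We have $A\ge-(1+o(1))\kappa\vartheta^2$. Its spectrum below $2\kappa\vartheta^2$ consists of numbers $\kappa\vartheta^2(\alpha_n^2-1)+O(\vartheta^3\ln\ell)$ with $\alpha_n\neq\pm1$. Lemma 4 therefore gives

$$
\operatorname{dist}\big(\sigma(A),-\sigma(A)\big)\ge10\,\ell^{-3}. \tag{13}
$$

Physically, no pair of atoms can scatter resonantly from the junction into other modes of $\tilde H$, even when one of those modes has lower energy.

### C. Even and odd modes

We next show that the junction and its response to perturbations are negligible at the barrier.

**Lemma 5.** *There is an even, bounded function $\rho\ge0$ with $|\rho'|\le C$, which vanishes for $|x|\le\ell/2+\sqrt\ell$ and satisfies $\rho\ge cR$ for $|x|\ge R$, such that*

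$$
\|e^\rho(\tilde H-E)^{-1}F\|_{H^1}\le\ell^C\langle\operatorname{Im}E\rangle^{-1/2}\|e^\rho F\| \tag{14}
$$

*whenever $E_0-1\le\operatorname{Re}E\le E_0+4\kappa\vartheta^2$ and $\operatorname{dist}(E,\sigma(\tilde H))\ge\ell^{-3}$.*

*Proof.* Let $D$ be the $\sqrt\ell$-neighborhood of the sites in $S$. On $[-R,R]\setminus D$ we have $W\le C(C_1\vartheta)^{-2}+o(\ell^2)$. For large $C_1$, therefore, $c_0/W+b\ge16\kappa\vartheta^2$ outside $D$.

Put $\gamma=(c_0/W)^{1/2}$ outside $D$ and $\gamma=0$ on $D$. If $(\tilde H-E)f=F$ and $|\beta'|\le\gamma$, then (9) and (11) imply

$$
4\kappa\vartheta^2\left(\|e^\beta f\|^2_{L^2(D^c)}-\|e^\beta f\|^2_{L^2(D)}\right)\le\|e^\beta f\|\,\|e^\beta F\| .
$$

Using (11) again to control the derivative, we find

$$
\|e^\beta f\|_{H^1}\le C\ell^2\left(\|e^\beta f\|_{L^2(D)}+\|e^\beta F\|\right). \tag{15}
$$

Let $d(x)$ be the distance to $D$ in the metric $\gamma\,|dx|$, truncated at $\sqrt\ell$. Define the even function $\rho$ by $\rho(0)=0$ and, for $x>0$, by

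$$
\rho'=\gamma\ \text{ on }\{\ell/2<x<R,\ d=\sqrt\ell\},\qquad \rho'=0\ \text{ elsewhere}.
$$

By (10), $\rho(R)\ge cR-C\sqrt\ell\ln\ell\ge cR/2$.

Apply (15) with $\beta=\rho+d$. Since $d=0$ on $D$, and $d=\sqrt\ell$ where $\rho'\ne0$,

$$
\|\rho'e^\rho f\|+\|\rho'e^\rho f'\|\le C\ell^2\left(e^{-\sqrt\ell}\|e^\rho f\|+\|e^\rho F\|\right).
$$

On the other hand,

$$
(\tilde H-E)e^\rho f=e^\rho F-\tfrac12(\rho'e^\rho f)'-\tfrac12\rho'e^\rho f' .
$$

For bounded $|E|$, the resolvent maps $H^{-1}$ to $H^1$ with norm $O(\ell^3)$. The term containing $e^{-\sqrt\ell}$ can then be absorbed, which gives (14). For $|\operatorname{Im}E|$ above a large constant, (14) follows directly from the real and imaginary parts of $\langle e^{2\rho}f,(\tilde H-E)f\rangle$. ∎

Represent $P$ by the resolvent integral over $|E-\mu|=2\ell^{-3}$. This circle will enclose both levels at the required distance once we know that $\Delta$ is exponentially small, which we show first.

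Apply (15) to $\psi_e$, taking for $\beta$ the $\gamma$-distance to $D$ truncated at $\ell$. By (10), $\psi_e=O(e^{-c\ell})$ in $H^1(-1,1)$. Let $s(x)$ be smooth and odd, with $s=-\operatorname{sgn}x$ for $|x|\ge1$. Then $s\psi_e$ is odd and $\|(\tilde H-\mu_e)s\psi_e\|\le e^{-c\ell}$. The other odd levels are at least $\ell^{-3}$ away. Hence $\Delta\le e^{-c\ell}$ and $\psi_o=s\psi_e+O(e^{-c\ell})$ in $H^1$. In particular,

$$
\|u_1u_2\|=\tfrac12\|\psi_e^2-\psi_o^2\|\le e^{-c\ell}. \tag{16}
$$

Now apply the resolvent integral to $\psi_{e,o}$ cut off to the set where $\rho=0$. The results are $(1+o(1))\psi_{e,o}$, so Lemma 5 yields

$$
\|e^\rho u_{1,2}\|_{H^1}\le\ell^C. \tag{17}
$$

Thus $\|bu_{1,2}\|\le e^{-c\ell\ln\ell}$.

Finally, integrating the Wronskian gives Herring's formula,

$$
2\Delta\int_0^\infty\psi_e\psi_o\,dx=\psi_e(0)\psi_o'(0).
$$

The integral tends to $-1/2$. Both eigenfunctions are of order one near $\ell/2$, so Gronwall's inequality gives $|\psi_e(0)|,|\psi_o'(0)|\ge e^{-C\ell}$. Hence $\Delta\ge e^{-C\ell}$, and part (a) is proved.

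## IV. Bosonic Josephson junction

### A. Corrections to the two-mode approximation

Write $\Phi=a_1u_1+a_2u_2+w$ with $w=Q\Phi$. Equation (1) is exactly $i\Phi_t=\nabla\mathcal H$, where $\nabla=\delta/\delta\bar\Phi$ and

$$
\mathcal H=\mathcal H_0+\Delta\,\mathcal F-\langle\Phi,b\Phi\rangle,\qquad\mathcal H_0=\langle w,Aw\rangle,
$$

$$
\mathcal F=-\operatorname{Re}(\bar a_1a_2)+\frac{\Lambda}{2\chi}\int|\Phi|^4 .
$$

By (16), $\mathcal F|_{w=0}=h_J+O(e^{-c\ell})$.

We work in the algebra $X=H^{3/4}(\mathbb R)$, and let $X_\rho$ have the norm $\|e^\rho f\|_X$. Let $\mathcal P$ be the class of real, phase-invariant polynomial functionals whose gradients map $X$ to $X_\rho$. We require their degrees to be bounded independently of $\ell$, and the multilinear norms of their gradients to be at most $\ell^C$. Let $\mathcal P'$ consist of elements of $\mathcal P$ plus bounded multiples of $\int|\Phi|^4$. By (17), $\mathcal F\in\mathcal P'$.

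For $Z\in\mathcal P'$, denote by $Z_{pp'}$ its part of degree $p$ in $w$ and $p'$ in $\bar w$. Put

$$
Z^\sharp=Z_{10}+Z_{01}+Z_{20}+Z_{02}.
$$

Three properties will be used.

1. $Z^\sharp\in\mathcal P$. Indeed, by (17), $P:X\to X_\rho$ and $Q:X_\rho\to X_\rho$ have norms at most $\ell^C$. For the quartic functional, every term of $\nabla Z^\sharp$ contains a factor $u_1$ or $u_2$.

2. If $G\in\mathcal P$ and $Z\in\mathcal P'$, their Poisson bracket belongs to $\mathcal P$. Its gradient is the commutator of the two Hamiltonian vector fields. Both terms take values in $X_\rho$, because $X\cdot X_\rho\subset X_\rho$.

3. The symmetric multilinear forms of $Z\in\mathcal P'$ are bounded by $\ell^C$ with two arguments in $L^2$ and the others in $X$. The gradient bound allows any one argument to lie in $H^{-3/4}$. Interpolation between $H^{-3/4}\times H^{3/4}$ and $H^{3/4}\times H^{-3/4}$ gives the claim.

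Let $\{Z,G\}$ denote the derivative of $Z$ along the vector field $-i\nabla G$.

**Lemma 6.** *For $Z\in\mathcal P'$ there is $G\in\mathcal P$ with $\{\mathcal H_0,G\}=-Z^\sharp$. Moreover, $e^\rho\nabla G$ maps $X$ to $H^1$, with multilinear norms at most $\ell^C$.*

*Proof.* Write

$$
Z^\sharp=\langle w,\xi(a)\rangle+\tfrac12\langle w,B(a)\bar w\rangle+{\rm c.c.},
$$

with $\xi=Q\xi\in X_\rho$ and with $B=QBQ:X\to X_\rho$ equal to its transpose. Take

$$
G=-i\langle w,A^{-1}\xi\rangle-\tfrac i2\langle w,Y\bar w\rangle+{\rm c.c.},\qquad AY+YA=B.
$$

Since $A$ is real, direct differentiation gives $\{\mathcal H_0,G\}=-Z^\sharp$.

The equation for $Y$ is solved by Rosenblum's formula [14],

$$
Y=\frac1{2\pi i}\int_{\partial\Omega}(\zeta-A)^{-1}B(\zeta+A)^{-1}d\zeta .
$$

To form $\Omega$, start from the right half-plane. Add discs of radius $\ell^{-3}$ around the negative eigenvalues of $A$, and remove their images under $\zeta\to-\zeta$. By (13), $\Omega$ contains $\sigma(A)$ and excludes $-\sigma(A)$, and its boundary is at least $\ell^{-3}$ from both. The symmetry of the contour makes $Y$ equal to its transpose.

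On the contour, the spectral theorem bounds $(\zeta+A)^{-1}Q$ on $X$ by $\ell^C\langle|\zeta|\rangle^{-1}$. The factor $(\zeta-A)^{-1}Q$ obeys (14) with $E=\mu+\zeta$ when $|\zeta|\ge2\ell^{-3}$. It is analytic for $|\zeta|\le2\ell^{-3}$, so the maximum principle extends the bound to that disc, and in particular to $A^{-1}Q$.

The integral thus converges absolutely, and $e^\rho Y:X\to H^1$ has norm at most $\ell^C$. The $a$-components of $\nabla G$ are controlled by (17). Phase invariance is inherited from $Z$. ∎

Set $M=15m$. We now perform $M$ canonical transformations. Suppose that

$$
\mathcal H_0+\sum_{n=1}^M\Delta^nZ_n+\Delta^{M+1}\mathcal R \tag{18}
$$

has $Z_n\in\mathcal P'$, with $Z_n^\sharp=0$ for $n<n_0$. Initially $n_0=1$ and $Z_1=\mathcal F$, and the other terms vanish. Apply Lemma 6 to $Z_{n_0}$, and compose (18) with the flow of $G$ over the time $\Delta^{n_0}$. This flow exists on any fixed ball of $X$, since $\Delta\ell^C\to0$.

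By Taylor's formula, $Z_{n_0}$ is replaced by $Z_{n_0}-Z_{n_0}^\sharp$. The higher coefficients acquire iterated brackets, which lie in $\mathcal P$ by properties 1 and 2. The remainder $\mathcal R$ and its first derivative stay bounded by $\ell^C$ on fixed balls of $X$.

After $M$ steps we obtain a canonical map $T$ that preserves the $L^2$ norm. The maps $e^\rho(T^{\pm1}-1):X\to H^1$ and their derivatives are $O(\Delta\ell^C)$ on fixed balls. By property 3, the derivatives of $T^{\pm1}$ are also $1+O(\Delta\ell^C)$ as operators on $L^2$. In the new variables,

$$
(\mathcal H_0+\Delta\mathcal F)\circ T=\mathcal H_0+\Delta\left[h(a)+Z_{11}+Z_{\ge3}\right]+\Delta^{M+1}\mathcal R . \tag{19}
$$

Here $Z=\sum_n\Delta^{n-1}Z_n$, and $Z_{\ge3}$ is its part that is at least cubic in $(w,\bar w)$. Also

$$
h=Z_{00}=\mathcal F|_{w=0}+O(\Delta\ell^C)=h_J+O(e^{-c\ell}).
$$

The map $\Sigma(a)=T(a_1u_1+a_2u_2)$ has the properties stated in the theorem.

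### B. Long-time dynamics

The GPE is globally well posed in $H^1$. Conservation of norm and energy, with the Gagliardo-Nirenberg inequality, gives $\|\Phi(\tau)\|_{H^1}\le C$ for all $\tau$.

From now on $(a,w)$ denote the coordinates of $T^{-1}\Phi(\tau)$, so $\|w\|_{H^1}\le C$. Because $T$ is canonical, the gradients of the functionals $a_{1,2}(\Phi)$ are given by the derivatives $\partial_aT$ and $\partial_{\bar a}T$. These lie in $H^1$, so Hamilton's equations for $a$ hold along the solution.

We can now remove the barrier. By (17) and the weighted bound on $T$,

$$
\left|\partial_{\bar a}\langle T,bT\rangle\right|\le\ell^Ce^{-cR}\le\Delta^{M+1},
$$

since $R\ge\ell\ln\ell$ and $\Delta\ge e^{-C\ell}$. This estimate requires no information on where the excited atoms travel. For the original equation (1) we therefore have

$$
i\frac{da}{d\tau}=\partial_{\bar a}\left[h+Z_{11}+Z_{\ge3}\right]+O(\ell^C\Delta^M). \tag{20}
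$$

Let $n_\perp=\|w\|^2=1-|a|^2$. Interpolation gives $\|w\|_X\le\|w\|^{1/4}\|w\|_{H^1}^{3/4}\le Cn_\perp^{1/8}$. Property 3 then implies

$$
|\partial_{\bar a}Z_{11}|\le\ell^Cn_\perp,\qquad|\partial_{\bar a}Z_{\ge3}|\le\ell^Cn_\perp^{9/8}.
$$

Both $h$ and $Z_{11}$ are invariant under a common phase rotation of $a_1$ and $a_2$ alone. They do not change $|a|^2$, and so

$$
\left|\frac{dn_\perp}{d\tau}\right|\le\ell^C\left(n_\perp^{9/8}+\Delta^M\right). \tag{21}
$$

Initially $|a(0)-a^0|\le C\delta$ and $n_\perp\le C_2\delta^2$ for some constant $C_2$. Also $\Delta^M\le\delta^3$. While $n_\perp\le(C_2+1)\delta^2$, its total change over $|\tau|\le\delta^{-1/5}$ is at most $\ell^C\delta^{2+1/20}$. This is $o(\delta^2)$, because $\delta\le\Delta^{1/2}$. By continuity, the bound on $n_\perp$ holds on the entire interval.

The $L^2$ bound on the derivative of $T$ now gives the first estimate in (5). Equation (20) becomes

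$$
i\,da/d\tau=\partial_{\bar a}h+O(\ell^C\delta^2),
$$

which gives the second. It also bounds the total change of $h$ by $\ell^C\delta^{9/5}\le\delta$. The theorem is proved. ∎

### C. Coherent oscillations and self-trapping

Put $z=|a_1|^2-|a_2|^2$ and $\phi=\arg a_2-\arg a_1$. On $|a|=1$, the Hamiltonian (4) generates the equations of Ref. [1],

$$
\frac{dz}{d\tau}=-\sqrt{1-z^2}\sin\phi,\qquad\frac{d\phi}{d\tau}=\Lambda z+\frac{z\cos\phi}{\sqrt{1-z^2}}, \tag{22}
$$

with conserved energy $\mathcal E=\Lambda z^2/2-\sqrt{1-z^2}\cos\phi$.

The physical imbalance between the two half-axes equals $z+O(e^{-c\ell})$. By (5), $\mathcal E$ stays within $O(e^{-c\ell})$ of its initial value $\mathcal E_0$ for all $|\tau|\le\delta^{-1/5}$. On each subinterval of fixed length, Gronwall's inequality keeps $a(\tau)$ within $O(e^{-c\ell})$ of a solution of the two-mode model. Along such a solution,

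$$
(dz/d\tau)^2=1-z^2-(\Lambda z^2/2-\mathcal E)^2 .
$$

Fix $\Lambda$ and $a^0$, and let $\ell$ be large. Throughout $|\tau|\le\delta^{-1/5}$ we obtain the following alternative.

- If $|\mathcal E_0|<1$, the right-hand side is positive at $z=0$ and has one simple positive root in $z^2$. The imbalance keeps oscillating about zero, with the amplitude and period given by (22) up to $O(e^{-c\ell})$.
- If $|\mathcal E_0|>1$, the right-hand side is negative near $z=0$. The imbalance stays bounded away from zero, so the condensate is self-trapped and no switching occurs.

The two-mode self-trapping threshold is thus asymptotically exact for both signs of $g$.

## V. On the existence of a localized ground state

We now prove the Proposition. For other approaches to localization near the spectral bottom at large coupling, see Refs. [15,16]. In this section the constants are absolute.

Put $v=v_1+v_2$ and $\epsilon=v^{1/4}\min(v_1,v_2)^{-1/2}$. The hypothesis gives $\epsilon\le C_*^{-1/4}$ and $v\ge4C_*$.

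For $0<\omega\le v^2$, let $\psi_\omega>0$ be the even ground state of $H_0+\omega x^2$, normalized by $\int\psi_\omega=1$. Its energy satisfies $|E_\omega|\le2v$. Put $p=\hat\psi_\omega$. The positivity argument of Sec. III A and the strong maximum principle give $0<p\le1$. Let $q_\omega$ be the form of $H_0+\omega x^2-E_\omega$. It obeys (8), with $p$ in place of $\hat\psi$ and an additional nonnegative term $2\omega\int p^2|\eta'|^2$.

We claim that, for a small absolute $\epsilon_0$ and all these $\omega$,

$$
\|p-1\|_{H^8(-1,1)}\le\epsilon_0 . \tag{23}
$$

At $\omega=v^2$, the scaling $x=y/\sqrt v$ turns the operator into $v(-\frac12\partial_y^2+y^2+U)$ with $|U|\le1$. Comparison with a Gaussian gives $|p^{(\nu)}|\le Cv^{-\nu/2}$ for $1\le\nu\le8$. Thus (23) holds there if $C_*$ is large. The left side of (23) is continuous in $\omega$, so it suffices to show that (23) implies the stronger bound $C\epsilon$.

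Assume (23). Since $|p''(k)|\le|p''(0)|\le C\epsilon_0$, we have $p\ge\frac12$ and $|p'|\le1$ on $[-5,5]$. We use the identity

$$
q_\omega(x^\nu\psi_\omega)=\tfrac{\nu^2}{2}\|x^{\nu-1}\psi_\omega\|^2 . \tag{24}
$$

For $F=\psi_\omega$ or $F=x^8\psi_\omega$, it gives $\|F'\|^2\le Cv\|F\|^2+C\|\psi_\omega\|^2$. Hence

$$
\|F\|^2\le C\int_{|k|\le C\sqrt v}|\hat F|^2dk+C\|\psi_\omega\|^2/v .
$$

For $F\ge0$, Wiener's inequality bounds $\int|\hat F|^2$ over any unit interval by $2\int_{-1}^1|\hat F|^2$. It follows by integrating against translates of $(1-|k|)_+$, whose Fourier transform is nonnegative. With (23), we obtain

$$
\|\psi_\omega\|^2+\|x^8\psi_\omega\|^2\le C\sqrt v. \tag{25}
$$

Now take $f=x^\nu\psi_\omega$ with $\nu=1$ or $9$. Up to a constant phase, $\eta=p^{(\nu)}/p$. This function is odd, so its Fourier series on $(-1,1)$ has no constant term. The first step in the proof of Lemma 1 uses the weights only on $[-5,5]$. Together with (3), (24) and (25), it gives

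$$
\sum_{n\ne0}\frac{|c_n|^2}{n^2}\le\frac{C\,q_\omega(f)}{\min(v_1,v_2)}\le C\epsilon^2 .
$$

Thus $p^{(\nu)}/p=y_\nu'$ on $(-1,1)$, with $\|y_\nu\|_{L^2(-1,1)}\le C\epsilon$.

For $\nu=1$, this shows that $\ln p$, and hence $p$, is within $C\epsilon$ of a constant in $L^2(-1,1)$. For $\nu=9$, the relation $p^{(9)}=(py_9)'-p'y_9$ shows the same for $p^{(8)}$. So $p$ is within $C\epsilon$, in $H^8(-1,1)$, of a polynomial of degree at most eight. All norms on these polynomials are equivalent, and $p(0)=1$. Therefore $\|p-1\|_{H^8(-1,1)}\le C\epsilon<\epsilon_0/2$ for large $C_*$, which proves the claim.

As $\omega\to0$, we have $E_\omega\to E_0$. By (25) and the $H^1$ bound, a subsequence of $\psi_\omega$ converges in $L^1\cap L^2$. The limit $\psi$ has integral one, solves $H_0\psi=E_0\psi$, and satisfies $x^8\psi\in L^2$. Local elliptic estimates give $\psi=O(|x|^{-8})$, which is (L). ∎

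## VI. Conclusion

We have proved that the incommensurate GPE of Ref. [5] contains an infinite sequence of BJJs whenever the aligned lattice has a localized ground state. In particular, this holds for all sufficiently deep lattices covered by the Proposition. The Josephson equations have exponentially small errors in the separation of the condensates. For suitably prepared states, their oscillatory and self-trapped regimes persist beyond every power of the tunneling time.

The result has three limitations.

First, the constants $C_*$ and $\ell_0$ are not computed. The theorem therefore does not apply to the short junctions simulated in Ref. [5], and does not conflict with the switching seen there.

Second, we have not proved (L) at the amplitudes $v_1=v_2=0.8$ used in that work. The numerical localization threshold of Ref. [17] corresponds to $v_1=v_2\approx0.73$ in our units, which suggests that it holds.

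Third, Lemma 4 uses the golden ratio, and all our time intervals are finite. Other ratios of periods, and the fate of the junction at infinite times, remain open.
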